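\documentclass[11pt,letterpaper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{counter}{subcounter}[section]
\newtheorem{cor}[counter]{Corollary}
\newtheorem{lemma}[counter]{Lemma}
\newtheorem{prop}[counter]{Proposition}
\newtheorem{athm}{Theorem}

\theoremstyle{definition}
\newtheorem{defn}[counter]{Definition}
\newtheorem{example}[counter]{Example}
\newtheorem{remark}[counter]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Fb}{\mathbb{F}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
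\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\dist}{dist}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title{Tensor products of strongly minimal C*-flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bray and S\'eguin proved that the tensor product of two strongly minimal C*-flows is strongly minimal when one of the algebras is type I. We replace this hypothesis by a necessary and sufficient condition for a flow to have a strongly minimal product with every strongly minimal flow, and we verify the condition for large classes of non-type I examples. We also show that it can fail, even for a single automorphism of the CAR algebra. In particular, we construct a C*-irreducible inclusion of CAR algebras whose tensor square is not C*-irreducible, which answers a question of R\o rdam in the negative.
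\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

If $G$ acts minimally on $X$ and $H$ acts minimally on $Y$, then $G\times H$ acts minimally on $X\times Y$. This paper determines what becomes of this elementary fact for actions on noncommutative C*-algebras.
\medskip

A \emph{C*-flow} $(\A,G)$ is an action of a discrete group on a unital C*-algebra. It is \emph{strongly minimal} if $\{0\}$ and $\A$ are the only $G$-invariant closed left ideals. The notion goes back to Laison and Laison \cite{ll75}, and was developed by Avitzour \cite{avitzour84} and by Longo and Peligrad \cite{lp84}. Bray and S\'eguin \cite{bs26} recently characterized it in several ways and tied it to R\o rdam's \emph{C*-irreducible} inclusions \cite{rordam23}, that is, the unital inclusions all of whose intermediate C*-algebras are simple.
\medskip

By \cite[Theorem 4]{bs26}, if $(\A,G)$ and $(\B,H)$ are strongly minimal and $\A$ is type I, then $(\A\otimes\B,G\times H)$ is strongly minimal, where $\otimes$ is the minimal tensor product. The same holds when $\A=C_\lambda^*(G)$ carries the conjugation action of a C*-simple group \cite[Remark 5.12]{bs26}. Bray and S\'eguin left open whether any hypothesis on $\A$ is needed. They showed in \cite[Remark 5.9]{bs26} that this problem is equivalent to \cite[Question 7.3]{rordam23}, which asks whether a tensor product of C*-irreducible inclusions is C*-irreducible. R\o rdam obtained a positive answer when both inclusions have the relative Dixmier property with respect to faithful traces, when both have the relative excision property with respect to faithful states, and when one is of the form $\E\subseteq\E$ with $\E$ having Wassermann's property (S) \cite[Section 7]{rordam23}. Kwa\'sniewski and Meyer \cite{km26} removed property (S) under the assumption that the other inclusion is regular.
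\medskip

Our first result identifies the exact hypothesis under which the product theorem holds. When no action on $\B$ is specified, $G$ acts on $\A\otimes\B$ through the first factor.

\begin{athm}\label{char}
Let $(\A,G)$ be a strongly minimal C*-flow. The following are equivalent:
\begin{enumerate}
\item $(\A\otimes\B,G\times H)$ is strongly minimal for every strongly minimal C*-flow $(\B,H)$.
\item $(\A\otimes\D,G\times U(\Cc))$ is strongly minimal for every C*-irreducible inclusion $\Cc\subseteq\D$ of separable C*-algebras with unique tracial states.
\item For every unital C*-algebra $\B$, each nonempty $G$-invariant weak-* closed face of $S(\A\otimes\B)$ contains a product state.
\item For every unital C*-algebra $\B$ and every $x\in(\A\otimes\B)_+$ with $(\id\otimes\psi)(x)\neq0$ for all $\psi\in S(\B)$, there are $s_1,\dots,s_n\in G$ with $\sum_js_jx\geq1$.
\item For every unital C*-algebra $\B$, no nonzero $G$-invariant closed projection in $(\A\otimes\B)^{**}$ is annihilated by all product states.
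\end{enumerate}
\end{athm}

We call such flows \emph{completely minimal}. Condition (4) with $\B=\Cb$ is the local characterization of strong minimality in \cite[Theorem 1]{bs26}. The next theorem supplies examples.

\begin{athm}\label{positive}
A strongly minimal C*-flow $(\A,G)$ is completely minimal in each of the following cases:
\begin{enumerate}
\item Some point-norm limit of convex combinations of automorphisms from $G$ has its range in a type I C*-subalgebra of $\A$.
\item $G=U(\Cc)$ for a unital C*-subalgebra $\Cc\subseteq\A$, and for every finite set $X\subseteq\A$ and $\eps>0$ there is $h\in\Cc$ with $\norm{h}=1$ and $\dist(h^*ah,\Cc)<\eps$ for all $a\in X$.
\end{enumerate}
\end{athm}

For unital algebras, this contains all of the positive results on minimality and irreducibility recalled above. It also shows that the hypotheses of R\o rdam and of Kwa\'sniewski and Meyer are needed for only one of the two inclusions, the other being an arbitrary C*-irreducible inclusion, and that property (S) is not needed at all (Corollary \ref{one-sided}).
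\medskip

The main work in Theorem \ref{char} is the implication $(2)\Rightarrow(5)$, for which we build a C*-irreducible inclusion adapted to a given closed projection. The same construction answers the questions of R\o rdam and of Bray and S\'eguin. We write $M_{2^\infty}$ for the CAR algebra.

\begin{athm}\label{counterexample}
There is a C*-irreducible inclusion $\Cc\subseteq\D$ with $\Cc\cong\D\cong M_{2^\infty}$ such that $\Cc\otimes\Cc\subseteq\D\otimes\D$ is not C*-irreducible.
\end{athm}

Thus ``type I'' cannot be replaced by ``nuclear'', or even by ``UHF'', in the product theorem. Restricting to single automorphisms does not help either.

\begin{athm}\label{single}
There is a strongly minimal action of $\Zb$ on $M_{2^\infty}$ for which the product action of $\Zb^2$ on $M_{2^\infty}\otimes M_{2^\infty}$ is not strongly minimal.
\end{athm}

The construction exploits the following contrast. Every state $\eta$ of $\B$ has the permutation invariant extension $\eta^{\otimes n}$ to $\B^{\otimes n}$. However, an entangled state of $\A\otimes\B$ has no permutation invariant extension to $\A\otimes\B^{\otimes n}$ when $n$ is large. The second fact, often called monogamy of entanglement, is due to Fannes, Lewis and Verbeure \cite{flv88} and to Raggio and Werner \cite{rw89}, and descends from St\o rmer's de Finetti theorem \cite{stormer69}. In a crossed product by the cyclic shift, we use the first fact to force every invariant face to meet a certain projection, and the second to keep that projection almost orthogonal to a prescribed face of the tensor product. We then iterate.
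\medskip

Section \ref{prelim} collects the background we need. Section \ref{entangled} studies closed projections which vanish on product states, and Section \ref{construction} contains the construction. Theorems \ref{char} and \ref{counterexample} are deduced in Section \ref{products}. Theorems \ref{positive} and \ref{single} are proved in Section \ref{examples}.

\section{Preliminaries}\label{prelim}

\subsection{Notation}

Apart from ideals and hereditary subalgebras, all C*-algebras, inclusions and *-homomorphisms are unital. We write $S(\A)$ and $U(\A)$ for the state space and the unitary group of $\A$, and $\odot$ for the algebraic tensor product. Unitary groups act by conjugation. A bounded linear map and its normal extension to the bidual are denoted by the same symbol. If $\B\subseteq\A$, then we regard $\B^{**}$ as a subalgebra of $\A^{**}$.

\subsection{Closed projections and strong minimality}

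A projection $p\in\A^{**}$ is \emph{closed} if it is upper semi-continuous as a function on $S(\A)$. Closed projections $p$, weak-* closed faces $F\subseteq S(\A)$ and closed left ideals $\I\subseteq\A$ determine one another through
\[F=\{\omega\in S(\A):\omega(p)=1\}=\{\omega\in S(\A):\omega|_\I=0\}.\]
If $(x_\lambda)$ is an increasing approximate unit for $\I\cap\I^*$, then $1-x_\lambda$ decreases to $p$. An infimum of closed projections is closed. For these facts see \cite{akemann69} and \cite[Chapter 3]{pedersen18}. The definition shows that closedness also passes to norm limits and to images under *-homomorphisms.
\medskip

Given a C*-flow $(\A,G)$, an element $x\in\A_+$ is \emph{$G$-full} if some finite sum of translates of $x$ dominates $1$. By compactness, this holds exactly when no state vanishes on all translates of $x$. We use the following results, which are \cite[Propositions 3.5 and 3.14, Theorem 2 and Lemma 5.7]{bs26}. Part (2) is due to Avitzour \cite{avitzour84}.

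\begin{prop}\label{known}
Let $(\A,G)$ be a C*-flow.
\begin{enumerate}
\item $(\A,G)$ is strongly minimal if and only if $0$ and $1$ are the only $G$-invariant closed projections in $\A^{**}$.
\item If $(\A,G)$ is strongly minimal, then a $G$-invariant self-adjoint element of $\A^{**}$ which is upper or lower semi-continuous on $S(\A)$ is a scalar.
\item An inclusion $\Cc\subseteq\A$ is C*-irreducible if and only if $(\A,U(\Cc))$ is strongly minimal.
\item If $\A$ is type I and $\B$ is arbitrary, then every pure state of $\A\otimes\B$ lies in the norm closure of $\A^*\odot\B^*$.
\end{enumerate}
\end{prop}

\subsection{Averaging}

For a C*-flow $(\A,G)$, let $\Av(\A,G)$ be the point-norm closure of the convex hull of the automorphisms from $G$. This is a semigroup of unital completely positive maps, each of which preserves every $G$-invariant closed subspace of $\A$.
\medskip

By a \emph{Dixmier algebra} we mean a separable C*-algebra $\B$ with a faithful tracial state $\tau$ such that $\tau(\cdot)1\in\Av(\B,U(\B))$. By averaging repeatedly, it is enough to know that $\tau(b)1$ lies in the closed convex hull of the unitary orbit of $b$ for a dense set of $b$. A Dixmier algebra is simple and $\tau$ is its only tracial state, so *-homomorphisms between Dixmier algebras are injective and trace preserving. We write $\tau$ for all of these traces. The class contains the matrix algebras, and it is closed under minimal tensor products and sequential inductive limits; the trace on a limit is faithful because the limit is simple. We also recall that a sequential inductive limit of copies of $M_{2^\infty}$ is isomorphic to $M_{2^\infty}$ \cite{glimm60}.

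\section{Entangled projections}\label{entangled}

This section isolates the only possible obstruction to the product theorem. For $z\in(\A\otimes\B)^{**}_+$, put
\[\mu(z)=\sup\{(\varphi\otimes\psi)(z):\varphi\in S(\A),\ \psi\in S(\B)\}.\]

\begin{defn}
A projection $p\in(\A\otimes\B)^{**}$ is \emph{entangled} if it is closed and $\mu(p)=0$.
\end{defn}

Norm limits of entangled projections are entangled, as are their images under tensor products of *-homomorphisms. Dini's theorem, applied on $S(\A)\times S(\B)$ to the net $(1-x_\lambda)$ above, gives the following.

\begin{lemma}\label{dini}
If $p$ is entangled and $\eps>0$, then there is $z\in\A\otimes\B$ with $p\leq z\leq1$ and $\mu(z)<\eps$.
\end{lemma}

The next lemma is a one-sided form of the slice map argument in \cite[Lemma 5.6]{bs26}.

\begin{lemma}\label{dichotomy}
Let $(\A,G)$ be strongly minimal and let $p\in(\A\otimes\B)^{**}$ be a $G$-invariant closed projection. Either $p$ is entangled, or there is $\psi\in S(\B)$ such that $(\varphi\otimes\psi)(p)=1$ for all $\varphi\in S(\A)$.
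\end{lemma}

\begin{proof}
Let $\bar p$ be the image of $p$ under the canonical normal *-homomorphism $(\A\otimes\B)^{**}\to\A^{**}\mathbin{\overline\otimes}\B^{**}$. For $\psi\in S(\B)$, the slice $(\id\otimes\psi)(\bar p)$ is $G$-invariant and defines the upper semi-continuous function $\varphi\mapsto(\varphi\otimes\psi)(p)$. It is therefore a scalar by Proposition \ref{known}(2). Fix $\varphi_0\in S(\A)$ and put $f=(\varphi_0\otimes\id)(\bar p)$. Then $\bar p$ and $1\otimes f$ agree on all normal product states, so $\bar p=1\otimes f$ and $f$ is a projection. If $f=0$, then $p$ is entangled. Otherwise, choose $\psi$ with $\psi(f)=1$.
\end{proof}

Our construction takes a Dixmier algebra as its input. This costs no generality.

\begin{lemma}\label{reduction}
Let $(\A,G)$ be a C*-flow. If $(\A\otimes\B)^{**}$ contains a nonzero $G$-invariant entangled projection for some C*-algebra $\B$, then it does so for some Dixmier algebra $\B$.
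\end{lemma}

\begin{proof}
Let $p$ be such a projection, and choose $z_m\in\A\otimes\B$ with $p\leq z_m\leq1$ and $\mu(z_m)\to0$. All $z_m$ lie in $\A\otimes\B_0$ for some separable $\B_0\subseteq\B$. Let $p_0\in(\A\otimes\B_0)^{**}$ be the infimum of the spectral projections $1_{\{1\}}(sz_m)$ over all $s\in G$ and all $m$. It is closed and $G$-invariant, and $p\leq p_0\leq z_m$. Since states of $\B_0$ extend to $\B$, the projection $p_0$ is nonzero and entangled.

Let $\E=C^*(\Fb_\infty)$ and choose a surjection $\pi:\E\to\B_0$, with central support $c\in\E^{**}$. Composing the states in the face of $p_0$ with the surjection $\id\otimes\pi$ gives a nonempty $G$-invariant closed face of $S(\A\otimes\E)$. Its projection $p_1$ satisfies $(\id\otimes\pi)(p_1)=p_0$ and $p_1\leq1\otimes c$. For $\psi\in S(\E)$ we have $\psi(c\,\cdot)=\psi_0\circ\pi$ for a positive functional $\psi_0$ on $\B_0$. Hence
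\[(\varphi\otimes\psi)(p_1)=(\varphi\otimes\psi)((1\otimes c)p_1)=(\varphi\otimes\psi_0)(p_0)=0\]
for all $\varphi\in S(\A)$, and $p_1$ is entangled.

It remains to embed $\E$ in a Dixmier algebra. As $\E$ is separable and residually finite-dimensional \cite{choi80}, it embeds in the hyperfinite II$_1$ factor. By Dixmier's averaging theorem, countably many unitaries of that factor suffice to average each member of a dense sequence in $\E$ to its trace. Adjoin these unitaries to $\E$, repeat the procedure countably many times, and take the closure of the union.
\end{proof}

We finish with the form of monogamy of entanglement that we need. It is a standard mean-field estimate (cf.\ \cite{flv88,rw89}), and we include its short proof. Define $T_n:\B\to\B^{\otimes n}$ by
\[T_n(b)=\frac1n\sum_{j=1}^n1^{\otimes(j-1)}\otimes b\otimes1^{\otimes(n-j)}.\]

\begin{lemma}\label{mean-field}
For every $z\in(\A\otimes\B)_+$, we have $\limsup_n\norm{(\id\otimes T_n)(z)}\leq\mu(z)$.
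\end{lemma}

\begin{proof}
Let $\mathcal Q=\prod_n(\A\otimes\B^{\otimes n})/\bigoplus_n(\A\otimes\B^{\otimes n})$, and let $T:\B\to\mathcal Q$ be the unital completely positive map induced by $b\mapsto(1\otimes T_n(b))_n$. Since $\norm{[T_n(b),T_n(b')]}\leq2\norm{b}\norm{b'}/n$, the range of $T$ generates a commutative C*-algebra $\mathcal Z$. It commutes with the constant copy of $\A$, so by nuclearity of $\mathcal Z$ multiplication gives a *-homomorphism $\A\otimes\mathcal Z\to\mathcal Q$. This sends $(\id\otimes T)(z)$ to the class of $((\id\otimes T_n)(z))_n$. Letting $\chi$ range over the characters of $\mathcal Z$, we obtain
\[\limsup_n\norm{(\id\otimes T_n)(z)}\leq\norm{(\id\otimes T)(z)}=\sup_\chi\norm{(\id\otimes(\chi\circ T))(z)}\leq\mu(z).\qedhere\]
\end{proof}

\section{C*-irreducible inclusions}\label{construction}

The goal of this section is Proposition \ref{tower}. We first describe one step of the construction.

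\subsection{A cyclic crossed product}

Fix $n\geq2$. Let $\Uc_n=\bigotimes_{l\geq0}M_n$, let $\lambda\in M_n$ be the cyclic shift matrix, and let
\[\gamma=\id\otimes\Ad\lambda\otimes\Ad\lambda\otimes\cdots\in\Aut(\Uc_n).\]
We write $(e_{ij})_{0\leq i,j<n}$ for the matrix units of the zeroth factor. For a C*-algebra $\B$, define
\[\W_n(\B)=(\B^{\otimes n}\otimes\Uc_n)\rtimes\Zb/n\Zb,\qquad\K_n(\B)=1\otimes\B^{\otimes(n-1)}\otimes\Uc_n,\]
where the generator permutes the copies of $\B$ cyclically and acts on $\Uc_n$ by $\gamma$. We always identify $\B$ with the first tensor factor, so that $\B^{\otimes n}\otimes\Uc_n=\B\otimes\K_n(\B)$. Let $\sigma$ be the unitary implementing the generator, and put
\[q=\frac1n\sum_{j=0}^{n-1}\sigma^j,\qquad e=q\,e_{00}.\]
The $e_{ij}$ commute with $\B$ and with $\sigma$, and both $q$ and $e$ are projections. Let $E:\W_n(\B)\to\B\otimes\K_n(\B)$ be the canonical faithful conditional expectation. For $\psi\in S(\K_n(\B))$, put
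\[E_\psi=(\id\otimes\psi)\circ E:\W_n(\B)\to\B.\]

An embedding $\pi:\B\to\B_1$ extends functorially to an embedding $\W_n(\pi):\W_n(\B)\to\W_n(\B_1)$, which is $\pi^{\otimes n}$ on $\B^{\otimes n}$ and fixes $\Uc_n$ and $\sigma$. The functor $\W_n$ commutes with inductive limits along embeddings. If $\B$ and $\B_1$ are Dixmier algebras, then so are $\K_n(\B)$ and $\K_n(\B_1)$, and
\begin{equation}\label{natural}
E_\tau\circ\W_n(\pi)=\pi\circ E_\tau.
\end{equation}

The factor $\Uc_n$ carries the usual model action with the Rokhlin property, which is responsible for the next lemma.

\begin{lemma}\label{structure}
Let $\B$ be a Dixmier algebra.
\begin{enumerate}
\item $E_\tau\in\Av(\W_n(\B),U(\K_n(\B)))$, and $\W_n(\B)$ is a Dixmier algebra with trace $\tau\circ E_\tau$.
\item If $\B\cong M_{2^\infty}$ and $n$ is a power of $2$, then $\W_n(\B)\cong\K_n(\B)\cong M_{2^\infty}$.
\end{enumerate}
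\end{lemma}

\begin{proof}
Let $\zeta$ be a primitive $n$th root of unity. For $l\geq1$, the $l$th factor of $\Uc_n$ contains a diagonal unitary $d_l$ with $d_l^n=1$ and $d_l\sigma d_l^*=\zeta\sigma$. The sequence $(d_l)$ asymptotically commutes with $\B^{\otimes n}\otimes\Uc_n$, so $\frac1n\sum_{j<n}\Ad d_l^j\to E$ in point-norm as $l\to\infty$. Composing $E$ with averages which tend to the trace on $\K_n(\B)$ gives the first assertion of (1). Composing $E_\tau$ with averages which tend to the trace on $\B$ gives the second, since $\tau\circ E_\tau$ is a faithful tracial state.

For (2), the claim about $\K_n(\B)$ is clear. Write $\B$ as the closure of an increasing union of matrix algebras $M_{2^l}$. Let $\M_l$ be the matrix algebra generated by $M_{2^l}^{\otimes n}$ and the factors $0,\dots,l-1$ of $\Uc_n$. On $\M_l$, the automorphism $\Ad\sigma$ is implemented by a permutation unitary $t\in\M_l$ with $t^n=1$, and $t$ commutes with $\sigma$. The unitaries $t^*\sigma$ and $d_l$ commute with $\M_l$, have $n$th power $1$, and commute with each other up to the scalar $\zeta$. Thus $C^*(\M_l,\sigma,d_l)\cong\M_l\otimes M_n$. These algebras increase with $l$ and have dense union in $\W_n(\B)$.
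\end{proof}

The following lemma says that every nonempty invariant closed face contains a state supported on $e$.

\begin{lemma}\label{symmetric-state}
Let $\B$ be a Dixmier algebra and let $\I\subseteq\W_n(\B)$ be a proper closed left ideal which is invariant under $U(\K_n(\B))$. Then there is a state $\varphi$ of $\W_n(\B)$ with $\varphi|_\I=0$ and $\varphi(e)=1$.
\end{lemma}

\begin{proof}
Write $\K=\K_n(\B)$. We first show that $E_\psi(\I)\subseteq\I\cap\B$ for every $\psi\in S(\K)$. For $\psi=\tau$, this follows from Lemma \ref{structure}(1). Invariance gives $\I\K\subseteq\I$, because $xv=v(v^*xv)$ for $v\in U(\K)$. So the claim also holds for the states $\psi=\tau(c^*\cdot c)$ with $c\in\K$, as then $E_\psi(x)=E_\tau(c^*xc)$. The convex hull of these states is weak-* dense in $S(\K)$, since the GNS representation of $\tau$ is faithful. For fixed $x$, the map $\psi\mapsto E_\psi(x)$ is affine and weak-* to norm continuous on $S(\K)$, and the claim follows.

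Choose $\eta\in S(\B)$ vanishing on the proper closed left ideal $\I\cap\B$. Let $\beta=n\tau(e_{00}\,\cdot)$, a $\gamma$-invariant state of $\Uc_n$, and take $\psi=\eta^{\otimes(n-1)}\otimes\beta$. Then the state
\[\chi=\eta\circ E_\psi=(\eta^{\otimes n}\otimes\beta)\circ E\]
vanishes on $\I$ and is invariant under $\Ad\sigma$. Consequently $\chi(qx)=\chi(xq)$ for all $x$, and so
\[\chi(x)=\chi(qxq)+\chi((1-q)x(1-q)).\]
Since $\chi(q)=\chi(e)=1/n$, the functional $\varphi=n\chi(q\cdot q)$ is a state with $\varphi(e)=1$ and $\varphi\leq n\chi$. For $x\in\I$ we get $\varphi(x^*x)=0$, and hence $\varphi(x)=0$.
\end{proof}

Next we define a unitary which performs a prescribed average on the range of $e$. Given $v_1,\dots,v_r\in U(\B)$ and $n>r$, put
\begin{equation}\label{symmetry}
w=\frac1{\sqrt r}\sum_{i=1}^rv_i\,q\,e_{i0},\qquad u=1-w^*w-ww^*+w+w^*.
\end{equation}
Then $w^*w=e$ and $w^2=0$. So $u$ is a self-adjoint unitary in $\W_n(\B)$, and $ue=w$.

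\begin{lemma}\label{small}
Fix $v_1,\dots,v_r\in U(\B)$, and for each $n>r$ define $u\in\W_n(\B)$ by \eqref{symmetry}.
\begin{enumerate}
\item If $\varphi\in S(\W_n(\B))$ and $\varphi(e)=1$, then $\varphi(ubu)=\varphi\big(\frac1r\sum_iv_i^*bv_i\big)$ for all $b\in\B$.
\item If $p\in(\A\otimes\B)^{**}$ is entangled, then $\norm{(1\otimes u)p(1\otimes u)-p}\to0$ as $n\to\infty$, the norm being taken in $(\A\otimes\W_n(\B))^{**}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from $e\,ubu\,e=w^*bw=e\big(\frac1r\sum_iv_i^*bv_i\big)e$.

For (2), we write $x$ in place of $1\otimes x$ for $x\in\W_n(\B)$. Let $z\in\A\otimes\B$ with $z\geq p$. Since $q\sigma^j=q=\sigma^jq$,
\[\norm{qp}^2=\norm{qpq}\leq\norm{qzq}=\norm{q\,(\id\otimes T_n)(z)\,q}\leq\norm{(\id\otimes T_n)(z)}.\]
Lemmas \ref{dini} and \ref{mean-field} now give $\norm{qp}\to0$. Each $v_i^*pv_i$ is also entangled, so $\norm{qv_i^*p}\to0$ as well. Therefore
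\[\norm{(u-1)p}\leq2\norm{wp}+2\norm{w^*p}\leq2\norm{qp}+\frac2{\sqrt r}\sum_{i=1}^r\norm{qv_i^*p}\longrightarrow0.\]
Finally, $\norm{upu-p}\leq2\norm{(u-1)p}$.
\end{proof}

\subsection{The inductive limit}

We now iterate this step. Each new crossed product is inserted inside all of the previous ones.

\begin{prop}\label{tower}
Let $\A$ be a C*-algebra, $\B$ a Dixmier algebra, and $p\in(\A\otimes\B)^{**}$ an entangled projection. There are an inclusion $\Cc\subseteq\D$ of Dixmier algebras, subalgebras $\Cc_1\subseteq\Cc_2\subseteq\cdots$ with dense union in $\Cc$, and embeddings $\rho_k:\B\to\D$ for $k\geq0$, such that:
\begin{enumerate}
\item $\rho_k(\B)$ commutes with $\Cc_k$ for all $k\geq1$;
\item $\norm{(\id\otimes\rho_k)(p)-(\id\otimes\rho_{k-1})(p)}\leq2^{-k}$ for all $k\geq1$; and
\item $\Cc\subseteq\D$ is C*-irreducible.
\end{enumerate}
If $\B\cong M_{2^\infty}$, then $\Cc\cong\D\cong M_{2^\infty}$.
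\end{prop}

\begin{proof}
We will choose powers of two $n_k$ and self-adjoint unitaries $u_k\in\W_{n_k}(\B)$ for $k\geq1$. Abbreviate $W_k=\W_{n_k}$, and define $\theta_k:\B\to W_k(\B)$ by $\theta_k(b)=u_kbu_k$. For $0\leq k<l$, put
\[\D_{k,k}=\B,\qquad\D_{k,l}=W_{k+1}W_{k+2}\cdots W_l(\B),\]
and take $W_{k+1}\cdots W_{l-1}(\theta_l)$ as the connecting map $\D_{k,l-1}\to\D_{k,l}$. All of these are Dixmier algebras by Lemma \ref{structure}. Let $Q_l:\D_{0,l}\to\B$ be the composite
\[\D_{0,l}\xrightarrow{E_\tau}\D_{1,l}\xrightarrow{E_\tau}\cdots\xrightarrow{E_\tau}\D_{l,l}=\B,\]
with $Q_0=\id$. It preserves the traces.
\medskip

\emph{Choice of the data.} Suppose that $n_j$ and $u_j$ have been chosen for $j<k$. This determines $\D_{0,0},\dots,\D_{0,k-1}$, the maps between them, and $Q_{k-1}$. We fix a dense sequence in each $\D_{0,l}$ as soon as that algebra is defined. Let $X_k\subseteq\D_{0,k-1}$ be the finite set of images of the first $k$ terms of each of the sequences fixed so far. As $\B$ is a Dixmier algebra, there are $v_1,\dots,v_r\in U(\B)$, possibly with repetition, such that
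\begin{equation}\label{choice-v}
\Big\lVert\frac1r\sum_{i=1}^rv_i^*Q_{k-1}(x)v_i-\tau(x)1\Big\rVert<\frac1k\qquad(x\in X_k).
\end{equation}
By Lemma \ref{small}(2), there is a power of two $n_k>r$ for which the unitary $u_k$ given by \eqref{symmetry} satisfies
\begin{equation}\label{choice-n}
\norm{(\id\otimes\theta_k)(p)-p}\leq2^{-k}\quad\text{in }(\A\otimes W_k(\B))^{**}.
\end{equation}

\emph{The inclusion.} Let $\D_k=\varinjlim_l\D_{k,l}$, and let $\rho_k:\B=\D_{k,k}\to\D_k$ be the canonical map. The system $(\D_{k-1,l})_{l\geq k}$ is the image of the system $(\D_{k,l})_{l\geq k}$ under the functor $W_k$. We may therefore identify
\[\D_{k-1}=W_k(\D_k)\supseteq\D_k,\]
and the canonical map $\D_{k-1,k}=W_k(\B)\to\D_{k-1}$ becomes $W_k(\rho_k)$. In particular,
\begin{equation}\label{rho}
\rho_{k-1}=W_k(\rho_k)\circ\theta_k,\qquad\rho_k=W_k(\rho_k)|_\B.
\end{equation}
Put $\D=\D_0$. Applying $\id\otimes W_k(\rho_k)$ to \eqref{choice-n} proves (2).

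Let $K_k=\K_{n_k}(\D_k)\subseteq\D_{k-1}$. The algebras $K_k$ and $\D_k$ commute and generate their minimal tensor product. By induction, $K_1,\dots,K_k,\D_k$ generate a copy of $K_1\otimes\cdots\otimes K_k\otimes\D_k$ in $\D$. Put $\Cc_k=K_1\otimes\cdots\otimes K_k$, and let $\Cc$ be the closure of $\bigcup_k\Cc_k$. Then (1) holds. Both $\Cc$ and $\D$ are inductive limits of Dixmier algebras. If $\B\cong M_{2^\infty}$, then Lemma \ref{structure}(2) shows that every $\D_k$ and every $K_k$ is isomorphic to $M_{2^\infty}$, and hence so is $\Cc$.
\medskip

\emph{C*-irreducibility.} Let $\I\subseteq\D$ be a proper closed $U(\Cc)$-invariant left ideal. By Proposition \ref{known}(3), we must show that $\I=\{0\}$. For $k\geq1$, the set $\I\cap\D_{k-1}$ is a proper closed $U(K_k)$-invariant left ideal of $W_k(\D_k)$. By Lemma \ref{structure}(1), $E_\tau$ maps it into $\I\cap\D_k$. So if $P_k$ denotes the composite of the expectations $\D_0\to\D_1\to\cdots\to\D_k$, with $P_0=\id$, then $P_k(\I)\subseteq\I\cap\D_k$.

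Lemma \ref{symmetric-state}, applied with $\D_k$ in place of $\B$, provides a state $\varphi_k$ of $\D_{k-1}=W_k(\D_k)$ which vanishes on $\I\cap\D_{k-1}$ and has $\varphi_k(e)=1$. The state $\omega_k=\varphi_k\circ P_{k-1}$ of $\D$ then vanishes on $\I$.

The canonical map $j_l:\D_{0,l}\to\D$ is $W_1\cdots W_l(\rho_l)$, so \eqref{natural} gives $P_l\circ j_l=\rho_l\circ Q_l$. By \eqref{rho}, for $x\in X_k$ we have
\[\omega_k(j_{k-1}(x))=\big(\varphi_k\circ W_k(\rho_k)\big)\big(u_k\,Q_{k-1}(x)\,u_k\big).\]
The state $\varphi_k\circ W_k(\rho_k)$ of $W_k(\B)$ takes the value $1$ at $e$. By Lemma \ref{small}(1) and \eqref{choice-v}, the right-hand side is therefore within $1/k$ of $\tau(x)$. The sets $j_{k-1}(X_k)$ increase and have dense union in $\D$, so $\omega_k\to\tau$ in the weak-* topology. Thus the faithful state $\tau$ vanishes on $\I$, and $\I=\{0\}$.
\end{proof}

\section{Tensor products}\label{products}

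We can now prove the characterization and give the counterexample.

\begin{proof}[Proof of Theorem \ref{char}]
The implication $(3)\Rightarrow(5)$ is clear, and $(1)\Rightarrow(2)$ follows from Proposition \ref{known}(3).

Assume (5). By Lemma \ref{dichotomy}, every nonempty $G$-invariant closed face $F\subseteq S(\A\otimes\B)$ contains $S(\A)\otimes\psi$ for some $\psi\in S(\B)$. This gives (3). If $x\in(\A\otimes\B)_+$ is not $G$-full, then the states vanishing on all translates of $x$ form such a face. Hence $(\id\otimes\psi)(x)=0$ for some $\psi$, which gives (4). If $(\B,H)$ is strongly minimal and $F$ is also $H$-invariant, then
\[\{\psi\in S(\B):S(\A)\otimes\psi\subseteq F\}\]
is a nonempty $H$-invariant closed face, so it equals $S(\B)$. Product states separate the points of $\A\otimes\B$, so the left ideal corresponding to $F$ is zero. This gives (1).

Assume (4), and let $p$ be a $G$-invariant entangled projection. Choose $z\in\A\otimes\B$ with $p\leq z\leq1$ and $\mu(z)<1$. Then $1-z$ is $G$-full. All of its translates are dominated by $1-p$, so $p=0$. This proves $(4)\Rightarrow(5)$.

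Finally, suppose that (5) fails. By Lemma \ref{reduction}, there are a Dixmier algebra $\B$ and a nonzero $G$-invariant entangled projection $p\in(\A\otimes\B)^{**}$. Apply Proposition \ref{tower}. The projection $p_k=(\id\otimes\rho_k)(p)$ is nonzero, entangled and $G$-invariant, and it commutes with $1\otimes\Cc_k$. The sequence $(p_k)$ converges in norm. Its limit is a nonzero $(G\times U(\Cc))$-invariant entangled projection, and in particular a closed projection different from $0$ and $1$. By Proposition \ref{known}(1), condition (2) fails.
\end{proof}

For the counterexample we start from the support of infinitely many maximally entangled pairs of qubits, a state studied in \cite{ksw03}.

\begin{proof}[Proof of Theorem \ref{counterexample}]
Let $\A=\B=\bigotimes_{m\geq1}M_2$. Let $f_m\in M_2^{\otimes m}\otimes M_2^{\otimes m}\subseteq\B\otimes\B$ be the rank one projection onto the vector
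\[2^{-m/2}\sum_{i\in\{0,1\}^m}\delta_i\otimes\delta_i.\]
The sequence $(f_m)$ decreases. Its infimum $p\in(\B\otimes\B)^{**}$ is closed, nonzero by compactness of the state space, and invariant under the tensor flip. If $\varphi,\psi\in S(\B)$ have density matrices $a,b$ on $M_2^{\otimes m}$, then
\[(\varphi\otimes\psi)(f_m)=2^{-m}\operatorname{Tr}(ab^{T})\leq2^{-m}.\]
So $p$ is entangled.

Proposition \ref{tower} gives a C*-irreducible inclusion $\Cc\subseteq\D$ of CAR algebras and embeddings $\rho_k$. By flip invariance, estimate (2) of that proposition also holds with the two tensor factors exchanged. Changing one factor at a time, we see that the projections $p_k=(\rho_k\otimes\rho_k)(p)$ satisfy $\norm{p_k-p_{k-1}}\leq2^{1-k}$. Each $p_k$ is nonzero and entangled, and commutes with $\Cc_k\otimes\Cc_k$. Their limit $p_\infty\in(\D\otimes\D)^{**}$ is thus a nonzero entangled projection commuting with $\Cc\otimes\Cc$. By parts (1) and (3) of Proposition \ref{known}, the inclusion $\Cc\otimes\Cc\subseteq\D\otimes\D$ is not C*-irreducible.
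\end{proof}

\begin{remark}
If $\I$ is the closed left ideal corresponding to $p_\infty$, then $(\Cc\otimes\Cc)+(\I\cap\I^*)$ is a non-simple intermediate C*-algebra, with $\I\cap\I^*$ as a nontrivial ideal.
\end{remark}

\section{Examples}\label{examples}

\subsection{Completely minimal flows}

We verify conditions (5) and (3) of Theorem \ref{char}, respectively, in the two cases of Theorem \ref{positive}.

\begin{proof}[Proof of Theorem \ref{positive}]
Let $F\subseteq S(\A\otimes\B)$ be a nonempty $G$-invariant closed face, with closed projection $p$.

(1) Let $\Theta\in\Av(\A,G)$ have range in a type I subalgebra $\A_0$. Since $\Theta\otimes\id\in\Av(\A\otimes\B,G)$, the closed face
\[\{\omega\in S(\A_0\otimes\B):\omega\circ(\Theta\otimes\id)\in F\}\]
contains the restriction of every state in $F$. It therefore contains a pure state $\omega$. By Proposition \ref{known}(4), $\omega$ lies in the norm closure of $\A_0^*\odot\B^*$, so $\omega\circ(\Theta\otimes\id)$ lies in the norm closure of $\A^*\odot\B^*$. This state takes the value $1$ at $p$, so $p$ is not entangled.

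(2) The algebra $\Cc$ is simple by Proposition \ref{known}(3), and $p$ commutes with $\Cc\otimes1$. So $c\mapsto(c\otimes1)p$ is an injective *-homomorphism. For self-adjoint $c\in\Cc$, it follows that $\sup_{\omega\in F}\omega(c\otimes1)$ is the largest point in the spectrum of $c$. By the Hahn--Banach theorem, the compact convex set $F$ restricts onto $S(\Cc)$.

Given $X$ and $\eps$, take $h$ as in the hypothesis, and choose $c_a\in\Cc$ with $\norm{h^*ah-c_a}<\eps$ for $a\in X$. Choose a pure state $\eta$ of $\Cc$ with $\eta(h^*h)=1$, and $\omega\in F$ restricting to $\eta$. Purity gives $\omega|_{\Cc\otimes\B}=\eta\otimes\psi$ for some $\psi\in S(\B)$. The state $\omega'=\omega((h^*\otimes1)\cdot(h\otimes1))$ lies in $F$, because $h\otimes1$ commutes with $p$. It restricts to $\psi$ on $\B$, and $|\omega'(a\otimes b)-\eta(c_a)\psi(b)|\leq\eps\norm{b}$. Therefore
\[|\omega'(a\otimes b)-\omega'(a\otimes1)\,\omega'(1\otimes b)|\leq2\eps\norm{b}\qquad(a\in X,\ b\in\B).\]
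Any weak-* cluster point of these states, as $X$ increases and $\eps\to0$, is a product state in $F$.
\end{proof}

\begin{example}\label{dixmier-example}
Taking $\Theta=\id$ in case (1) recovers \cite[Theorem 4]{bs26}. Case (1) also applies if the closed convex hull of every $G$-orbit in $\A$ contains a scalar. Indeed, repeated averaging then brings any finite set arbitrarily close to $\Cb$, and a subnet of the resulting maps converges in point-norm to a map with range $\Cb$. For the conjugation action of a C*-simple group on $C_\lambda^*(G)$, this is the Powers averaging property established in \cite{haagerup16,kennedy20}.
\end{example}

We recall three properties of an inclusion $\Cc\subseteq\A$. It has the \emph{relative Dixmier property} if the closed convex hull of every $U(\Cc)$-orbit in $\A$ contains a scalar. It has the \emph{relative excision property} if there are $\psi\in S(\A)$ and a net of norm one elements $h_i\in\Cc_+$ with $\norm{h_i^{1/2}ah_i^{1/2}-\psi(a)h_i}\to0$ for all $a\in\A$. It is \emph{aperiodic} if for every $a\in\A$ and $\eps>0$, each nonzero hereditary subalgebra of $\Cc$ contains a positive norm one element $h$ with $\dist(hah,\Cc)<\eps$. Kwa\'sniewski and Meyer \cite{km26} show that regular C*-irreducible inclusions are aperiodic.

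\begin{cor}\label{one-sided}
Let $\Cc_1\subseteq\A_1$ and $\Cc_2\subseteq\A_2$ be C*-irreducible. If the first inclusion has the relative Dixmier property, has the relative excision property, or is aperiodic, then $\Cc_1\otimes\Cc_2\subseteq\A_1\otimes\A_2$ is C*-irreducible. In particular, this holds when $\Cc_1=\A_1$ is any simple C*-algebra.
\end{cor}

\begin{proof}
By Proposition \ref{known}(3), it suffices to show that $(\A_1,U(\Cc_1))$ is completely minimal. The first case is Example \ref{dixmier-example}, and the second is immediate from Theorem \ref{positive}(2).

In the aperiodic case, suppose that $h\in\Cc_1$ is positive of norm one and $\dist(hah,\Cc_1)<\eps/4$. Every contraction $h'$ in the nonzero hereditary subalgebra of $\Cc_1$ generated by $(h-\frac12)_+$ has the form $hd$, with $d\in\Cc_1$ and $\norm{d}\leq2$. Hence $\dist(h'^*ah',\Cc_1)<\eps$. Shrinking the hereditary subalgebra in this way once for each member of a finite set verifies the hypothesis of Theorem \ref{positive}(2).
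\end{proof}

\subsection{Flows which are not completely minimal}

From now on, $\Cc\subseteq\D$ and $p_\infty$ are as in the proof of Theorem \ref{counterexample}.

\begin{example}\label{stabilized}
Let $\E$ be any simple C*-algebra. Then $\Cc\otimes\E\subseteq\D\otimes\E$ is C*-irreducible by Corollary \ref{one-sided}. Its tensor square is not, because the image of $p_\infty$ is a nontrivial closed projection commuting with $(\Cc\otimes\E)\otimes(\Cc\otimes\E)$. Taking $\E=\mathcal O_2$ gives a counterexample to R\o rdam's question in which both algebras are isomorphic to $\mathcal O_2$.
\end{example}

To pass from a unitary group to a single automorphism, we adapt the Baire category method of Fathi and Herman \cite{fh77} and of Glasner and Weiss \cite{gw79}.

\begin{proof}[Proof of Theorem \ref{single}]
Let $\E=\bigotimes_{l\geq1}M_2$, and put $\A=\D\otimes\E\cong M_{2^\infty}$ and $\B=\Cc\otimes\E$. Let $\Gamma$ be the closure of $\{\Ad v:v\in U(\B)\}$ in the Polish group $\Aut(\A)$. By Example \ref{stabilized}, $\A\otimes\A$ has a nontrivial closed left ideal which is invariant under $U(\B)\times U(\B)$, and hence under $\Gamma\times\Gamma$. It therefore suffices to find $\alpha\in\Gamma$ which generates a strongly minimal action.

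Put $\A_l=\D\otimes M_2^{\otimes l}$, and choose increasing matrix algebras $\M_l\subseteq\Cc\otimes M_2^{\otimes l}$ with dense union in $\B$. Let $Y$ be a countable dense subset of
\[\{x-vxv^*:l\geq1,\ x\in\A_l,\ v\in U(\M_l)\}.\]
For $a\in Y$ and $\eps>0$, consider the open set
\[O(a,\eps)=\Big\{\alpha\in\Gamma:\Big\lVert\frac1N\sum_{k=0}^{N-1}\alpha^k(a)\Big\rVert<\eps\text{ for some }N\geq1\Big\}.\]
We claim that it is dense. The unitaries in $\bigcup_l\M_l$ whose order is a power of two are dense in $U(\B)$. Let $u$ be one of them, of order $m$. Let $l$ be any index so large that $u\in\M_l$ and $a=x-vxv^*$ with $x\in\A_l$ and $v\in U(\M_l)$. It is enough to approximate $\Ad u$ on $\A_l$ by elements of $O(a,\eps)$.

Put $a'=\frac1m\sum_{j<m}u^{-j}au^j$. The integral of $y^*a'y$ over $y\in U(\M_l)$ with respect to Haar measure is zero. As $U(\M_l)$ is path connected, there is a continuous loop $y:\Rb/\Zb\to U(\M_l)$ with
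\[\Big\lVert\int_0^1y(t)^*a'y(t)\,dt\Big\rVert<\eps.\]
For a power of two $N\geq m$, let $(f_{ij})_{i,j\in\Zb/N\Zb}$ be matrix units for a unital copy of $M_N$ in $1\otimes\E$ which commutes with $\A_l$. Define unitaries
\[c_j=u^jy(j/N)\quad(j\in\Zb/N\Zb),\qquad t_N=\sum_jc_{j+1}c_j^*f_{j+1,j}\in\B.\]
By uniform continuity of $y$, we have $\norm{t_N-u\sum_jf_{j+1,j}}\to0$. So $\Ad t_N\to\Ad u$ pointwise on $\A_l$. Moreover, $t_N^k=\sum_jc_{j+k}c_j^*f_{j+k,j}$, which gives
\[\frac1N\sum_{k=0}^{N-1}t_N^k\,a\,t_N^{-k}=\sum_ic_i\Big(\frac1N\sum_jc_j^*ac_j\Big)c_i^*f_{ii}.\]
Grouping the indices $j$ into consecutive blocks of length $m$ shows that $\frac1N\sum_jc_j^*ac_j$ converges to $\int_0^1y(t)^*a'y(t)\,dt$. Thus $\Ad t_N\in O(a,\eps)$ for large $N$, and the claim is proved.

By Baire's theorem, some $\alpha\in\Gamma$ lies in $O(a,1/k)$ for all $a\in Y$ and $k\geq1$. Every $\alpha$-invariant state vanishes on $Y$, and is therefore $U(\B)$-invariant. Its left kernel is then a proper $U(\B)$-invariant closed left ideal, which is zero because $\B\subseteq\A$ is C*-irreducible. So all $\alpha$-invariant states are faithful. If $\I\subseteq\A$ is a proper $\alpha$-invariant closed left ideal, then the face of states vanishing on $\I$ contains an $\alpha$-invariant state by the Markov--Kakutani theorem. Hence $\I=\{0\}$.
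\end{proof}

\end{document}
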